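\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,url,longtable}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\Ru}{\mathrm{Ru}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}[1]{\hline\multicolumn{4}{l}{#1}\\*}

\title{Regular orbits of sporadic groups without orbit enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
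Let $G$ be a covering group of an almost simple group with sporadic socle, and let $p$ be a prime divisor of $|G|$. Fawcett, M\"uller, O'Brien and Wilson proved that every faithful irreducible $\F_pG$-module without a regular orbit belongs to an explicit list, and they found its base size. Their proof depends on extensive machine computation in matrix groups. We give a proof that can be checked by hand from published character data and generation bounds. Where counting fixed vectors fails, we construct bases, chiefly from one configuration in the Golay code and from the Albert algebra over $\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a vector space $V$. A \textit{base} is a set of vectors whose pointwise stabiliser is trivial, and the \textit{base size} $b(G)$ is the least size of a base. Thus $b(G)=1$ means that $G$ has a \textit{regular orbit} on $V$.

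For quasisimple $G$ and irreducible $V$, Hall, Liebeck and Seitz \cite{HLS} showed that regular orbits exist apart from two natural families and finitely many further cases. The coprime exceptions over prime fields were found in \cite{Goo,KP}, and the modular exceptions for alternating and symmetric groups in \cite{FOS}. The sporadic groups were treated by Fawcett, M\"uller, O'Brien and Wilson \cite[Theorem 1.1]{FMOW}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{main}
Suppose that $G/Z(G)$ is almost simple with sporadic socle and that $Z(G)\leq G'$. Let $p$ be a prime divisor of $|G|$, and let $V$ be a faithful irreducible $\F_pG$-module with no regular orbit. Then $(G,p,\dim_{\F_p}(V),b(G))$ appears in Table~$\ref{tab:main}$.
\end{thm}

In Table~\ref{tab:main}, an entry $d^{(m)}$ stands for $m$ modules of dimension $d$, and $\sharp$ marks those that are not absolutely irreducible. The entry $(\M_{11},3,10)$ refers only to the deleted permutation module. The group $2.T.2^+$ is the one printed in \cite{Atlas}, and $2.T.2^-$ is its isoclinic variant.

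\begin{table}[!ht]
\centering\small
\begin{tabular}[t]{llll}
\hline
$G$&$p$&$\dim_{\F_p}(V)$&$b(G)$\\ \hline
$\M_{11}$&2&10&2\\
&3&$5^{(2)},10$&2\\
$\M_{12}({:}2)$&2&10&3\\
$\M_{12}$&3&$10^{(2)}$&2\\
$2.\M_{12}$&3&$6^{(2)}$&3\\
&3&$10^{(2)}$&2\\
$2.\M_{12}.2^+$&3&$10^{(4)},12$&2\\
$2.\M_{12}.2^-$&3&12&2\\
$\M_{22}({:}2)$&2&$10^{(2)}$&3\\
$3.\M_{22}$&2&$12^\sharp$&3\\
$\M_{23},\M_{24}$&2&$11^{(2)}$&3\\
$\J_1$&2&20&2\\
$\J_2$&2&$12^\sharp$&2\\
$\J_2{:}2$&2&12&2\\
$2.\J_2$&3&$12^\sharp,14$&2\\
&5&6&2\\
$2.\J_2.2^+$&3&12&2\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{llll}
\hline
$G$&$p$&$\dim_{\F_p}(V)$&$b(G)$\\ \hline
$2.\J_2.2^-$&3&$12,14^{(2)}$&2\\
$3.\J_3$&2&$18^\sharp$&2\\
$\HS({:}2)$&2&20&2\\
$\McL({:}2)$&2&22&2\\
$\McL$&3&21&2\\
$\McL{:}2$&3&$21^{(2)}$&2\\
$\Ru$&2&28&2\\
$2.\Suz$&3&12&3\\
$2.\Suz.2^+$&3&$12^{(2)}$&3\\
$2.\Suz.2^-$&3&$24^\sharp$&2\\
$3.\Suz$&2&$24^\sharp$&2\\
$6.\Suz$&7, 13&$12^{(2)}$&2\\
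$\Co_3$&2, 3&22&2\\
$\Co_2$&2&22&3\\
&3&23&2\\
$\Co_1$&2&24&3\\
$2.\Co_1$&3, 5, 7&24&2\\ \hline
\end{tabular}
\caption{The exceptional modules}\label{tab:main}
\end{table}

Since a base for $V{:}G$ is obtained by adjoining $0$ to a base for $G$, the theorem has the following consequence, also recorded in \cite{FMOW}.

\begin{cor}
For $G$ and $p$ as above and any faithful irreducible $\F_pG$-module $V$, the affine group $V{:}G$ has base size at most $4$. Its base size is $2$ unless $V$ appears in Table~$\ref{tab:main}$.
\end{cor}

Theorem~\ref{main} is an implication, as it is in \cite{FMOW}, and we prove it in full, including the exact base sizes. That paper also checks the converse, that no listed module has a regular orbit. We recover the converse except for five cases (see Remark~\ref{converse}), where it still rests on the computations of \cite{FMOW}.

The proof begins, like the earlier ones, by counting vectors with non-trivial stabiliser. We sum over subgroups of prime order rather than elements and read fixed spaces from Brauer characters, as Lee and Popiel \cite{LP} do by machine. We bound the fixed spaces of unipotent elements using small Frobenius subgroups, so no matrices are needed. The cases left over are covered by the next result. Here $q^n$ denotes a module that is absolutely irreducible of dimension $n$ for $G'$, with field of definition $\F_q$.

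\begin{thm}\label{bases}
\mbox{}
\begin{enumerate}
\item $b(G)=1$ for $(\M_{24},3^{22})$, $(\HS{:}2,3^{22})$, $(2.\M_{22}.2^+,7^{10})$ and $(3.\Fi_{22},4^{27})$, and for $(\Co_2,p^{23})$ and $(\Co_3,p^{23})$ with $p\geq5$.
\item $b(G)\leq2$ for $(\M_{11},3^5)$, $(\J_2{:}2,4^6)$, $(3.\Suz,4^{12})$, $(\Co_3,2^{22})$, $(\Co_2,3^{23})$ and $(2.\Co_1,3^{24})$.
\item $b(G)\leq3$ for $(\M_{24},2^{11})$, $(\Co_2,2^{22})$ and $(\Co_1,2^{24})$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{bases} replaces the machine searches and orbit enumerations by which bases are found in \cite{FMOW}. We also need neither the exact generation numbers computed there nor the analysis of the small $2$-modular representations of $\J_4$. No result of \cite{FMOW} is assumed, but two short arguments are adapted from it, in Lemma~\ref{unique} and in the second paragraph of the proof of Lemma~\ref{mod3}. The general tables and bounds quoted in \S\ref{s:prelim} were themselves obtained with the help of computers.

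We state the quoted results in \S\ref{s:prelim} and prove some elementary bounds in \S\ref{s:bounds}. In \S\ref{s:dims} we reduce to a finite list of modules, most of which are settled in \S\ref{s:calc}. Theorem~\ref{bases} is proved in \S\ref{s:bases} and Theorem~\ref{main} in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ and $p$ are as in Theorem~\ref{main}, $T$ is the socle of $G/Z(G)$, and $V$ is a faithful irreducible $\F_pG$-module. The group $G'$ is quasisimple of index at most $2$, and $|Z(G)|\leq2$ if $G\neq G'$.

Let $W$ be an irreducible $\F_pG'$-submodule of $V$. Let $\F_q$ be its endomorphism field and $n=\dim_{\F_q}(W)$, so $W=q^n$ in the notation above. If $V=W$, then $G$ acts $\F_q$-semilinearly. Otherwise $V=W\oplus Wg$ for $g\in G\setminus G'$, and a base for $G'$ on $W$ is a base for $G$ on $V$. \textit{Until \S\ref{s:proof} we assume that $V=W$.}

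Class sizes, ordinary characters and maximal subgroups are taken from \cite{Atlas,Wil}, and Brauer characters from \cite{BAtlas,MOC}. We use Jansen's table \cite{Jan} of the least faithful degree of each $G'$ in each characteristic. We also use the list of Hiss and Malle \cite{HM}, which gives the degrees and fields of the absolutely irreducible representations of $G'$ of degree at most $250$.

For a non-central $g\in G$ of prime order, let $r(g)$ be the least number of conjugates of $g$ that generate a subgroup containing $G'$. Class names always refer to $G/Z(G)$.

\begin{lemma}[{\cite[Theorem 3.1]{DPZ} and the main theorem of \cite{RZ}}]\label{gen}
We have $r(g)\leq2$ if $g$ has odd order, $r(g)\leq3$ if $g$ is an involution in $G'$, and $r(g)\leq4$ if $g\notin G'$, except that the bound is
\begin{itemize}
\item $3$ for $\mathrm{3A}$ in $\J_2,\McL,\mathrm{Ly},\Co_1$, and for $\mathrm{3A},\mathrm{3B}$ in $\Fi_{22},\Fi_{23},\Fi_{24}'$;
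\item $4$ for $\mathrm{3A}$ in $\Suz$, for $\mathrm{2A}$ in $\J_2,\Co_2,\mathbb B$, and for all classes in $\mathbb M$;
\item $5$ for $\mathrm{2C}$ in $\Fi_{24}'{:}2$, and $6$ for $\mathrm{2A}$ in $\Fi_{22},\Fi_{23}$.
\end{itemize}
\end{lemma}

\section{Some elementary bounds}\label{s:bounds}

For $g\in G$, define $\rho(g)$ by $|V:C_V(g)|=q^{\rho(g)}$. An involution that is not $\F_q$-linear has $\rho(g)=n/2$. Put
$$\sigma(y)=\sum_{\langle g\rangle}y^{-\rho(g)},$$
where the sum is over the non-central subgroups of $G$ of prime order.

\begin{lemma}\label{count}
If $\sigma(q^m)<1$, then $b(G)\leq m$.
\end{lemma}

\begin{proof}
Non-trivial central elements fix only $0$. Hence an $m$-tuple that is not a base is fixed by one of the subgroups $\langle g\rangle$, and $\langle g\rangle$ fixes a proportion $q^{-m\rho(g)}$ of all $m$-tuples.
\end{proof}

If $g$ has order prime to $p$, then $\rho(g)$ is given by the Brauer character. The following bounds also apply to elements of order $p$.

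\begin{lemma}\label{rho}
Let $g\in G$ be non-central of prime order.
\begin{enumerate}
\item $\rho(g)\geq\lceil n/r(g)\rceil$.
\item If $g$ has order $p$ and $R\langle g\rangle$ is a Frobenius group with kernel $R$, then $\rho(g)\geq\frac{p-1}{p}\dim_{\F_q}[V,R]$.
\item If $g$ has order $p$ and $V$ is the reduction of a lattice $L$ over an unramified extension $\mathcal O$ of $\mathbb Z_p$, then $\rho(g)\geq\frac{p-2}{p-1}\operatorname{rank}[L,g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g$ is $\F_q$-linear. Part (1) holds because $C_V(G')=0$. For (2), over a splitting field $\langle g\rangle$ permutes the homogeneous $R$-components of $[V,R]$ freely. For (3), the kernel of $1+g+\dots+g^{p-1}$ is a pure sublattice of $L$ and is free over $\mathcal O[\zeta_p]$. It therefore reduces to a sum of Jordan blocks of size $p-1$.
\end{proof}

\begin{lemma}\label{max}
Suppose that $G$ is $\F_q$-linear and that a maximal subgroup $H$ acts faithfully on a proper $\F_q$-subspace $U$ of $V$. Then every basis of $U$ is a base for $G$.
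\end{lemma}

\begin{proof}
Since $V$ is irreducible, the setwise stabiliser of $U$ is $H$.
\end{proof}

\section{Dimension bounds}\label{s:dims}

Let $\nu_a$ be an upper bound for the number of subgroups $\langle g\rangle$ for which Lemma~\ref{gen} gives the bound $a$. By Lemmas~\ref{count} and~\ref{rho}(1),
\begin{equation}\label{crude}
\sum_a\nu_a\,q^{-m\lceil n/a\rceil}<1\quad\Longrightarrow\quad b(G)\leq m.
\end{equation}
The values of $\nu_a$ in Table~\ref{tab:small} come from the class sizes of $\operatorname{Aut}(T)$. A subgroup of prime order $r$ is counted $r$ times if $r$ divides the order of the Schur multiplier of $T$, so the values are valid for every $G$. For $\Fi_{22}$ there is also $\nu_6=7020$.

\begin{table}[!ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lrrrll}
\hline
$T$&$\nu_2$&$\nu_3$&$\nu_4$&$B$&modules with $|W|<B$\\ \hline
$\M_{11}$&760&165&&$2^{24}$&$2^{10},3^5,3^{10},5^{10}$\\
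$\M_{12}$&6304&1782&1584&$2^{44}$&$2^{10},4^{16},3^6,3^{10},3^{15},5^{11},5^{12},5^{16},11^{10},11^{11},11^{12}$\\
$\M_{22}$&69840&2310&3432&$2^{48}$&$2^{10},2^{34},4^6,4^{15},3^{21},9^{10},25^{10},7^{10},11^{10}$\\
$\M_{23}$&667024&3795&&$2^{41}$&$2^{11},3^{22}$\\
$\M_{24}$&6512704&43263&&$2^{49}$&$2^{11},2^{44},3^{22}$\\
$\J_1$&13168&1463&&$2^{33}$&$2^{20},11^7$\\
$\J_2$&29856&5320&4230&$5^{21}$&$2^{36},4^6,4^{14},3^{14},9^6,9^{13},5^6,5^{14},7^{14},49^6$\\
$\J_3$&1880184&26163&20520&$2^{58}$&$4^9,4^{18},9^{18}$\\
$\HS$&2426656&42350&48400&$2^{63}$&$2^{20},2^{56},3^{22},5^{21},7^{22}$\\
$\McL$&$4.9\cdot10^7$&68475&113400&$2^{68}$&$2^{22},3^{21},5^{21},7^{22}$\\
$\He$&$6.7\cdot10^7$&212415&266560&$2^{73}$&$2^{51}$\\
$\Ru$&$1.7\cdot10^9$&$3.7\cdot10^6$&&$2^{67}$&$2^{28},5^{28}$\\
$\Suz$&$1.2\cdot10^{10}$&$5.9\cdot10^6$&$5.6\cdot10^6$&$2^{90}$&$4^{12},3^{12},25^{12},7^{12},121^{12},13^{12}$\\
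$\mathrm{O'N}$&$7\cdot10^{11}$&$2.9\cdot10^6$&$2.7\cdot10^6$&$2^{88}$&none\\
$\Co_3$&$9\cdot10^9$&$2.8\cdot10^6$&&$2^{69}$&$2^{22},3^{22},5^{23},7^{23}$\\
$\Co_2$&$7\cdot10^{11}$&$3\cdot10^7$&56925&$2^{81}$&$2^{22},3^{23},5^{23},7^{23},11^{23}$\\
$\Co_1$&$2.6\cdot10^{16}$&$2.6\cdot10^{10}$&&$2^{111}$&$p^{24}$ for each $p$\\
$\Fi_{22}$&$1.8\cdot10^{12}$&$1.2\cdot10^8$&$8.4\cdot10^7$&$2^{106}$&$2^{78},4^{27}$\\ \hline
\end{tabular}
\caption{The small modules}\label{tab:small}
\end{table}

\begin{lemma}\label{reduce}
If $b(G)>1$, then $W$ appears in Table~$\ref{tab:small}$.
\end{lemma}

\begin{proof}
In each row of the table $\sum_a\nu_aB^{-1/a}<1$. Hence $|W|<B$ by \eqref{crude}, and the last column is read from \cite{HM}.

For the other groups it suffices that $|W|>|G|^a$, where $a$ is the largest bound in Lemma~\ref{gen}. For $\mathrm{HN}$, $\mathrm{Ly}$ and $\mathrm{Th}$ we have $|W|\geq2^{248}>|G|^4$, and for $\Fi_{23}$ we have $|W|\geq3^{253}>|G|^6$. For $\Fi_{24}'$, $\mathbb B$ and $\mathbb M$, and for $\J_4$ with $p$ odd, $n$ is at least $781$, $4370$, $196882$ and $1333$ respectively, which is ample.

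There remains $G=\J_4$ with $p=2$. Here we measure $n$ and $\rho$ over $\F_2$ and use only that $n\geq112$. The involutions contribute at most $5.2\cdot10^{10}\cdot 2^{-38}<0.19$ to $\sigma(2)$. If $x$ has odd prime order $r$, then $\rho(x)\geq56$, and $\rho(x)$ is divisible by the order of $2$ modulo $r$.

For $r=29$ and $43$ we improve this by the method of \cite{GM}. We have $|C_G(x)|=r$, and non-trivial ordinary characters have degree at least $1333$. So the number of pairs $y,z\in x^G$ with $xyz=1$ is
$$\frac{|G|}{r^2}\sum_\chi\frac{\chi(x)^3}{\chi(1)}\geq\frac{|G|}{r^2}\Bigl(1-\frac{r^{3/2}}{1333}\Bigr)>r.$$
Choose such a pair with $y\notin\langle x\rangle$. The only maximal subgroup containing $x$ is $N_G(\langle x\rangle)$, so $\langle x,y\rangle=G$. Scott's inequality \cite{Sco}, $\rho(x)+\rho(y)+\rho(z)\geq2n$, gives $\rho(x)\geq75$. We obtain the following data.
$$\begin{array}{c|cccccccccc}
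r&3&5&7&11&11&23&29&31&37&43\\ \hline
|N_G(\langle x\rangle)|&5322240&26880&2520&319440&2420&506&812&310&444&602\\
\rho(x)\geq&56&56&57&60&60&66&75&60&72&75
\end{array}$$
As $|G|<1205\cdot2^{56}$, these subgroups contribute less than $0.57$. Thus $\sigma(2)<1$.
\end{proof}

The Brauer tables identify the modules in Table~\ref{tab:small}, except when $T=\Co_1$ and $p\leq5$. For $p=3$ and $5$ we shall use only the dimension. For $p=2$ we use the amalgam from \cite[\S4]{FMOW}.

\begin{lemma}\label{unique}
The group $\Co_1$ has only one faithful module of dimension $24$ in characteristic $2$.
\end{lemma}

\begin{proof}
The group is generated by $H=3.\Suz{:}2$ and $K=3^6{:}2.\M_{12}$, with $H\cap K=3^6{:}(2\times\M_{11})$. The restriction to $H$ is induced from the representation of degree $12$ of $3.\Suz$, so it is unique. The orbits of $K$ on the non-trivial characters of $3^6$ have lengths $24$, $264$ and $440$. The first has stabiliser $3^6{:}\M_{11}$, and $H\cap K$ is transitive on it. So the restriction to $K$ is unique, and that to $H\cap K$ is absolutely irreducible. Two representations may therefore be assumed equal on $H$, and on $K$ they are then conjugate by a scalar.
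\end{proof}

\section{Character calculations}\label{s:calc}

In this section, $q^n\,[m]$ records the assertion that $b(G)\leq m$. We omit $[m]$ when $m=1$.

\begin{lemma}\label{calc}
The assertions in Table~$\ref{tab:calc}$ hold, as do the following, in which the group named is $T$:
\begin{gather*}
\M_{11}\colon 3^{10}\,[2],\ 5^{10};\qquad \J_1\colon2^{20}\,[2];\qquad \J_2\colon3^{14}\,[2],\ 9^{13};\qquad \J_3\colon9^{18};\\
\HS\colon7^{22};\qquad\Ru\colon5^{28};\qquad\Co_3\colon3^{22}\,[2];\qquad\Co_1\colon5^{24}\,[2],\ 7^{24}\,[2].
\end{gather*}
\end{lemma}

{\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{llll}
\hline
modules&lower bounds for $\rho$&$\sigma<$&used for elements of order $p$\\
\endhead
\hd{$\M_{11}$: 2 (165), 3 (220), rest (540)}
$2^{10}\,[2]$&4, 6, 8&0.71&\\
$3^{10}$, not self-dual&6, 6, 8&0.62&$A_4$\\
\hd{$\M_{12}$: 2A (396), 2B (495), 3A (880), 3B (1320), rest (4104); 2C (792)}
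$2^{10}\,[3],3^{10}\,[2],11^{10}$&4, 4, 5, 5, 5; 5&0.47&$D_{22}$ (2C)\\
$4^{16},5^{16}$&6, 6, 8, 8, 8; 8&0.33&\\
$3^6\,[3]$&--, 2, 3, 3, 4; 3&0.89&\\
$3^{15}$&6, 8, 8, 8, 12; --&0.97&\\
$5^{11},11^{11}$&6, 4, 6, 8, 8; --&0.89&$11{:}5$, L\\
$5^{12},11^{12}$&--, 4, 6, 8, 8; 6&0.97&$11{:}5$, L\\
\hd{$\M_{22}$: 2A (1155), 3 (6160), rest (51360); 2B (330), 2C (1386)}
$2^{10}\,[3]$&4, 6, 8; 3, 5&0.996&$D_{22}$ (2C)\\
$2^{34}$&12, 24, 24; 12, 12&0.71&BS\\
$4^6\,[3]$&2, 3, 3; --, --&0.55&\\
$4^{15}$&6, 10, 10; --, --&0.35&$D_{10}$\\
$3^{21}$&8, 12, 16; 7, 10&0.37&$7{:}3$\\
$9^{10},25^{10},11^{10}$&4, 6, 8; 3, 5&0.70&$7{:}3$, $11{:}5$, L\\
\hd{$\M_{24}$: 2 (43263), rest (6512704)}
$2^{44}$&18, 28&0.19&$D_{10}$ (2A), $D_{22}$ (2B)\\
\hd{$\J_1$: all (14631)}
$11^7$&4&1&\\
\hd{$\J_2$: 2A (315), 2B (2520), 3A (280), 5AB (1008), rest (28848); 2C (1800)}
$2^{36}$&12, 12, 18, 24, 24; 15&0.76&$D_6$ (2A), $D_{14}$ (2C)\\
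$4^{14}$&$6^*$, 6, 6, 10, 10; 7&0.90&$D_{14}$ (2B)\\
$9^6\,[2]$&2, --, 2, 3, 3; 3&0.16&\\
$5^6\,[2],49^6$&2, --, 6, 3, $4^*$; 3&0.88&L ($p=7$)\\
$5^{14}$ for $G'=\J_2$&8, 6, 6, 7, 7; 6&0.68&\\
$5^{14},7^{14}$ for $G'=2.\J_2$&4, --, 12, 7, 7; 7&0.94&\\
\hd{$\J_3$: 2 (26163), 3 (126616), rest (1500336)}
$4^9\,[2]$&4, 5, 8&0.77&$D_{34}$\\
$4^{18}$&8, 10, 14&0.77&$D_{34}$\\
\hd{$\HS$: 2A (5775), 2B (15400), rest (2426656); 2C (1100), 2D (23100)}
$2^{20}\,[2]$&8, 9, 12; 6, 10&0.59&$D_{10}$ (2A), $D_{14}$ (2B), BS, $D_{22}$ (2D)\\
$2^{56}$&18, 18, 36; 18, 18&0.18&BS\\
$5^{21}$&7, 7, 11; 6, 10&0.40&\\
\hd{$\McL$: 2A and 3A (37675), 3B and 5 (9742656), rest (37713600); 2B (113400)}
$3^{21}\,[2],5^{21},7^{22}$&7, 11, 15; 10&0.70&L\\
\hd{$\He$: 2A (24990), 2B (187425), 17 (29635200), rest (36836416)}
$2^{51}$&17, 24, 48, 26&0.76&$D_{34}$ (2B)\\
\hd{$\Ru$: 2 (1846575), rest ($1.7\cdot10^9$)}
$2^{28}\,[2]$&12, 18&0.14&$D_{26}$ (2A), $D_{58}$ (2B)\\
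\hd{$\Suz$: 2A (135135), 2B, 3A and 3B (6429280), 3C (69189120), rest ($1.12\cdot10^{10}$); outer (2729376)}
$3^{12}\,[3],7^{12}\,[2],13^{12}\,[2],25^{12},121^{12}$&4, --, $6^*$, 8, 8; 6&0.53&$13{:}3$ (3C), $11{:}5$ (5B), L\\
\hd{$\Co_1$: 2A (46621575), 2B, 2C ($1.07\cdot10^{10}$), 3B ($3.54\cdot10^{10}$), rest ($2.6\cdot10^{16}$)}
$11^{24},13^{24},23^{24}$&8, --, 12, 12, 16&0.81&L\\
\hd{$\Fi_{22}$: 2A (3510), 2B and 2C (37702665), 3 ($2.1\cdot10^9$), rest ($1.7\cdot10^{12}$); outer (41760576)}
$2^{78}$&21, 30, 42, 60; $26^*$&0.67&BS, $D_{10}<S_{10}$ (2B, 2C)\\ \hline
\caption{Upper bounds for $\sigma(q^m)$}\label{tab:calc}
\end{longtable}}

\begin{proof}
The displayed assertions are instances of \eqref{crude}. The others follow from Lemma~\ref{count} once we have explained Table~\ref{tab:calc}.

Each heading divides the subgroups of prime order into types, by class or by order, and bounds the number of each type. Outer involutions follow the semicolon. Each row gives a lower bound for $\rho$ on each type, in the same order. A dash means that the type has no preimage of prime order in any $G$ that acts on $W$.

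The bounds come from the Brauer character for elements of order prime to $p$, and otherwise from Lemma~\ref{rho}(1) or from the last column. That column names a Frobenius subgroup for Lemma~\ref{rho}(2), with the class of its complement in brackets. The letter L refers to Lemma~\ref{rho}(3). The letters BS refer to Lemma~\ref{rho}(2) together with the Baer--Suzuki theorem, by which every involution inverts an element of odd prime order.

To form the sum, put $y=q^m$. A subgroup with bound $k$ contributes at most $y^{-k}$, with two modifications. If $|Z(G)|$ is even, an involution has preimages $\pm t$ and contributes at most $y^{-k}+y^{-(n-k)}$. If $3$ divides $|Z(G)|$, a subgroup of order $3$ contributes at most $3y^{-k}$. For example, the first row for $\M_{22}$ reads
$$1155\cdot8^{-4}+6160\cdot8^{-6}+51360\cdot8^{-8}+330\cdot8^{-3}+1386\cdot8^{-5}<0.996.$$

The four starred entries each need a further observation.

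(i) Let $G'=\J_2$ and $W=4^{14}$. An involution $t$ in 2A normalises a subgroup $R=3^{1+2}$ of $\mathrm U_3(3)$, centralising $Z(R)$ and inverting $R/Z(R)$. The space $C_V(Z(R))$ has dimension $8$ and $C_V(R)=0$, so this space contributes $4$ to $\rho(t)$. The other two eigenspaces of $Z(R)$ are faithful for $R$, so each contributes at least $1$.

(ii) Let $G'=2.\J_2$ and $W=5^6$. The maximal subgroup $A_5$ of $\J_2$ meets 2B, 3B and 5CD. Its preimage $\mathrm{SL}_2(5)$ has composition factors of dimensions $2$ and $4$, so $\rho\geq1+3$ on 5CD.

(iii) Let $G'=2.\Suz$ and $W=3^{12}$. The normal subgroup $A_4$ of $(A_4\times\mathrm L_3(4)){:}2$ lifts to $\mathrm{SL}_2(3)$. This contains $-1$ and is generated by two elements of 3A, so $\rho\geq6$ on 3A.

(iv) Let $G=\Fi_{22}{:}2$. The module $2^{78}$ is a form of the Lie algebra of type $E_6$, on which outer involutions act as graph automorphisms \cite{Cra}. By \cite[\S19]{AS}, these are conjugate to the standard one $\tau$, or to $\tau$ times a long root element of its centraliser. Now $\tau$ interchanges $26$ pairs of vectors of a Chevalley basis, and it lies in the closure of the other class. Hence $\rho\geq26$.
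\end{proof}

\section{Proof of Theorem \ref{bases}}\label{s:bases}

We first treat the modules that come from the Leech lattice, using standard facts from \cite[Chap.~10]{CS}. Let $\Omega$ be the $24$ coordinates of the binary Golay code. Write $\one_A$ for the characteristic vector of $A\subseteq\Omega$, put $\one=\one_\Omega$, and let $\varepsilon_C$ be the sign change on a codeword $C$.

The Leech lattice $\Lambda$ consists of the $x\in\mathbb Z^\Omega$ such that all $x_i$ have the same parity $\delta$, each residue modulo $4$ is taken on a codeword, and $\sum x_i\equiv4\delta\pmod 8$. The inner product is $\frac18\sum x_iy_i$, and the minimal norm is $4$. The vectors $\pm8e_i$ are congruent modulo $2\Lambda$, and the stabiliser of their class in $2.\Co_1$ is the monomial group $N=2^{12}{:}\M_{24}$. Vectors of norm $4$ and $6$ have stabilisers $\Co_2$ and $\Co_3$.

Fix a dodecad $D$ with complement $D'$, and an octad $O$ with $O\cap D'=\{\alpha,\beta\}$. Partition $O\cap D$ as $\{h\}\cup S_2\cup S_3$ with $|S_i|=i$, and put $S=S_2\cup S_3$. The stabiliser of $D$ and $S$ in $\M_{24}$ is $\operatorname{Sym}(S)$, and it acts on the six points of $D\setminus O$ as $\mathrm{PGL}_2(5)$. The subgroup preserving $S_2$ acts there faithfully as the symmetry group of a hexagon. Let $R$ be a scalene triangle in this hexagon, and put $X=S_3\cup R$. Since $|X|$ is even, we may fix a codeword $C$ with $C\cap D=X$.

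\begin{lemma}\label{config}
Let $g\in\M_{24}$ preserve $D$. If $g$ preserves $\{\alpha,\beta\}$ and $h$, then it preserves $S$. If it preserves $S$ and $X$, then $g=1$.
\end{lemma}

\begin{proof}
The only octads meeting $D'$ in $\{\alpha,\beta\}$ are $O$ and $O+D$, and only $O$ contains $h$. The second claim holds because a scalene triangle has no symmetry.
\end{proof}

\begin{lemma}\label{mod3}
Theorem~$\ref{bases}$ holds for $\M_{24}$, $\HS{:}2$, $\Co_2$ and $2.\Co_1$ when $p=3$.
\end{lemma}

\begin{proof}
The module for $\M_{24}$ is the section $\one^\perp/\langle\one\rangle$ of $\F_3^\Omega$. Put $Y=(D'\setminus\{\alpha,\beta\})\cup\{h\}$ and $y=\one_Y-\one_{S_2\cup R}\in\one^\perp$. The level sets of $y$ have distinct sizes $11$, $5$ and $8$, so an element fixing $y$ modulo $\one$ preserves each of them. It then preserves $D'$, the codeword nearest to $Y$, and hence $h$ and $\{\alpha,\beta\}$. So it preserves $S$ and $X$, and is trivial by Lemma~\ref{config}.

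A faithful module $3^{24}$ for $2.\Co_1$ restricts to the monomial module $\F_3^\Omega$ for $N$, because the characters of $2^{12}$ that are non-trivial on $-1$ form orbits of lengths $24$ and $2024$. Let $K$ be the stabiliser of $\one$. Every maximal subgroup containing $\M_{24}$ is conjugate to $N$. So $K$ is an extension by $\M_{24}$ of a submodule of the Golay code. Every non-zero submodule contains $-1$, so $K=\M_{24}$. Thus $\{\one,y\}$ is a base. This reduction to $\M_{24}$ is from \cite[\S7]{FMOW}. The result for $\Co_2$ follows, since $\Lambda/3\Lambda=\F_3^\Omega$ is the direct sum of $3^{23}$ and a trivial module.

For $\HS{:}2$, consider the lattice vectors
$$a=2\cdot\one_{S_3\cup\{h\}}-2\cdot\one_{S_2\cup\{\alpha,\beta\}},\qquad b=2\cdot\one_X-2\cdot\one_{D\setminus X}.$$
The norms of $a$, $b$ and $b-a$ are $4$, $6$ and $6$. So the setwise stabiliser of $L=\langle a,b\rangle$ is $\langle-1\rangle\times\HS{:}2$, and its two subgroups $\HS{:}2$ afford the two modules $3^{22}$ on $L^\perp$ modulo $3$. This space contains $\one$.

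An element of the stabiliser of $L$ that fixes $\one$ lies in $\M_{24}$, and it permutes the vectors $\pm b$, $\pm(b-a)$ of norm $6$ in $L$. Only $b-a$ has a coordinate $-4$, so $b-a$ is fixed. So is $b$, since $(b,b-a)\neq0$. The element therefore preserves $D$, $X$, $h$ and $\{\alpha,\beta\}$, and is trivial.
\end{proof}

\begin{lemma}\label{mod2}
Theorem~$\ref{bases}$ holds for $\Co_1$, $\Co_2$ and $\Co_3$ when $p=2$.
\end{lemma}

\begin{proof}
Put $u=2\cdot\one_{D'}$, $v=8e_h$ and $w=(\one-4\cdot\one_S)\varepsilon_C$. The vector $u$ has norm $6$, and the module for its stabiliser $\Co_3$ is the section $u^\perp/\langle u\rangle$ of $\Lambda/2\Lambda$. Since $|C\cap D|=6$, both $(u,v)=0$ and $(u,w)=3-\frac12|C\cap D'|$ are even.

Suppose that $g\in\Co_3$ fixes the images of $v$ and $w$. On $u^\perp$, adding $u$ changes $\frac12(x,x)$ modulo $2$, so $g$ fixes $v$ and $w$ modulo $2\Lambda$. Hence $g\in N$. As $g$ fixes $u$, we have $g=\pi\varepsilon_E$, where $\pi\in\M_{24}$ preserves $D$ and $E\in\{\emptyset,D\}$.

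By the definition of $\Lambda$, the class of $w$ modulo $2\Lambda$ determines $C$ up to complementation and $S$ modulo the Golay code. Therefore $S\pi\in\{S,D\setminus S\}$ and $X\pi\in\{X,D\setminus X\}$. Since $|S|=5$ and $|S\cap X|=3$, both sets are preserved, so $\pi=1$. Then $C+E$ is $C$ or its complement, so $g=1$. Thus $b(\Co_3)\leq2$.

The stabiliser of $u+2\Lambda$ in $\Co_1$ is $\Co_3$, so $\{u,v,w\}$ is a base for $\Co_1$ on $\Lambda/2\Lambda$. By Lemma~\ref{unique} this is the only module to consider. Finally, with $a$ and $b$ as in the previous proof, the image of $b$ in $a^\perp/\langle a\rangle$ has as its stabiliser the maximal subgroup $\HS{:}2$ of $\Co_2$. By Lemma~\ref{calc}, this subgroup has a base of size at most $2$ on its composition factor $2^{20}$. Hence $b(\Co_2)\leq3$.
\end{proof}

The next proof uses an idea from the theory of holes in $\Lambda$ (see \cite{Bor} and \cite[Chaps.~23--25]{CS}): lattice points forming a spherical Dynkin diagram span a face of a Delaunay cell. We verify what we need directly.

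\begin{lemma}\label{mod5}
Theorem~$\ref{bases}$ holds for $\Co_2$ and $\Co_3$ when $p\geq5$.
\end{lemma}

\begin{proof}
Consider the lattice points
$$\lambda_0=0,\quad\lambda_1=\one-4e_\alpha,\quad\lambda_2=\one-4e_\beta,\quad\lambda_3=-4e_\alpha-4e_\beta,\quad\lambda_4=\lambda_3+2\cdot\one_{D'}.$$
Their squared distances are $6$ for the pairs $13$, $23$, $34$ and $40$, which form a diagram of type $D_5$, and $4$ for all other pairs. With $(c_0,\dots,c_4)=(4,5,5,9,7)$, the function
$$f(x)=2+\sum_ic_i\bigl(|x-\lambda_i|^2-4\bigr)$$
vanishes at each $\lambda_i$ and is at least $2$ elsewhere on $\Lambda$.

Give $\lambda_0$ the weight $n_0=p-4$ and the other points the weight $n_i=1$, and put $v=\sum n_i\lambda_i$. Suppose that $g\in2.\Co_1$ and $vg=v+p\mu$ with $\mu\in\Lambda$. The points $\mu_i=\lambda_ig-\mu$ have the same weighted centroid and the same mutual distances as the $\lambda_i$. As $f$ is a multiple of $|x|^2$ plus an affine function, $\sum n_if(\mu_i)=\sum n_if(\lambda_i)=0$. So $\lambda_i\mapsto\mu_i$ is a symmetry of the diagram.

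It follows that $\mu=0$, and that $g$ fixes $\lambda_3$, $\lambda_4$ and $\{\lambda_1,\lambda_2\}$. Hence $g$ preserves the pair $\pm(\lambda_1-\lambda_2)-\lambda_3$, which is $\{8e_\alpha,8e_\beta\}$, and it fixes $\lambda_1+\lambda_2-\lambda_3=2\cdot\one$. So $g$ lies in $\M_{24}$ and preserves $D$ and $\{\alpha,\beta\}$.

Now let $z=(\one\mp4e_h)\varepsilon_C$, of norm $4$ or $6$. If $g$ also fixes $z$, then it preserves $h$ and $C$, so $g=1$ by Lemma~\ref{config}. Since $\Lambda/p\Lambda=\langle z\rangle\oplus z^\perp$, the projection of $v$ to $z^\perp$ lies in a regular orbit of the stabiliser of $z$.
\end{proof}

In the next two proofs, $\omega$ generates $\F_4^*$.

\begin{lemma}\label{fi22}
The group $G=3.\Fi_{22}$ has a regular orbit on $V=4^{27}$.
\end{lemma}

\begin{proof}
We find two vectors that form a base, and then recover both from a single vector by $G$-equivariant operations.

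A maximal subgroup $S_{10}$ of $\Fi_{22}$ lifts to $3\times H$ with $H\cong S_{10}$. The irreducible $2$-modular characters of $H$ of degree at most $27$ have degrees $1,8,16,26$, and values $1,1,2,-2$ on a $7$-cycle. The value for $V$ is $-1$, so the composition factors have degrees $1$ and $26$. Now $G<3.{}^2E_6(2)$ (see \cite{Atlas,Cra}), so $G$ preserves a Hermitian form $\eta$ and the cubic form $\Delta$ of type $E_6$. The form $\eta$ splits $V|_H$ as $\langle e\rangle\oplus U$ with $U=D^{(8,2)}\otimes\F_4$. By maximality, $G_e=H$.

The stabiliser in $E_6$ of a non-zero vector with $\Delta=0$ lies in a parabolic subgroup whose composition factors on $V$ have dimensions $1$, $10$ and $16$ \cite{Asc}. So we may scale $\Delta$ to have $\Delta(e)=1$. Then $V$ is an Albert algebra with identity $e$, norm $\Delta$, trace form $\operatorname{Tr}$ and adjoint $x\mapsto x^\#$ \cite{McC}.

Define $\bar y$ by $\eta(x,y)=\operatorname{Tr}(x,\bar y)$. Then $\bar e=e$, since $\bar e$ is fixed by $H$ and $\eta(e,e)=\operatorname{Tr}(e,e)=1$. Both forms identify $\Delta$, up to a scalar, with the invariant cubic form on $V^*$. Hence $y\mapsto\bar y$ is a semilinear automorphism of the algebra, and it has order $2$ because $\eta$ is Hermitian. Its fixed points in $U$ form a copy $U_0$ of $D^{(8,2)}$, consisting of elements of trace $0$. The map $\phi(x)=\overline{x^\#}$ commutes with all of $G$, since $\eta(y,\phi(x))$ is the derivative of $\Delta$ at $x$ in the direction $y$.

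Next we find $x\in U_0$ with $H_x=1$, using a graph as in \cite{FOS}. By \cite{Jam}, $D^{(8,2)}$ is the space of graphs on ten vertices with even degrees and an even number of edges, modulo its radical. The radical consists of the complete bipartite graphs with a part $A$ of even size, and the complements of those with $|A|$ odd.

Let $\Gamma$ consist of a triangle, three further paths of lengths $2$, $3$ and $4$ joining its three pairs of vertices, and an isolated vertex. It has $12$ edges and no non-trivial automorphism. If adding an element of the radical gave another graph with $12$ edges, then the number of edges of $\Gamma$ leaving $A$ would be $-6,8,0,12,2$ for $|A|=1,2,3,4,5$ respectively. The values $8$ and $12$ are impossible because the vertices of degree $4$ form a triangle. The value $0$ is impossible because the components have sizes $1$ and $9$. A cut of two edges has a side with at most four vertices. So the image $x$ of $\Gamma$ has $H_x=1$.

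Let $s\in\F_2$ be the trace of $x^\#$, let $d=\Delta(x)\in\F_2$, and write $(a,b,c)$ for $ae+bx+cx^\#$. The standard identities for the adjoint \cite{McC} give
$$(a,b,c)^\#=(a^2+sac+dbc,\ ab+sbc+dc^2,\ b^2+ac),$$
and $\phi$ is obtained by conjugating these coordinates. Put $v=(1,\omega,s+d)$. The fixed space $F$ of $G_v$ is an $\F_4$-subspace that contains $v$ and is closed under $\phi$. There are three cases.
\begin{itemize}
\item If $s=d$, then $F$ contains $u=v+\phi(v)=(0,1,\omega)$ and $\phi(u)+d\omega^2v=(0,0,1)$.
\item If $(s,d)=(1,0)$, then $\phi(v)=(0,0,\omega^2)$. So $F$ contains $(1,\omega,0)$ and its image $(1,\omega^2,\omega)$.
\item If $(s,d)=(0,1)$, then $\phi(v)=(\omega,\omega,\omega^2)$. So $F$ contains $\omega v+\phi(v)=(0,1,1)$ and its image $(1,1,1)$.
\end{itemize}
In each case $F$ contains $e$ and $x$, so $G_v\leq H_x=1$.
\end{proof}

\begin{lemma}\label{suz}
The group $3.\Suz$ has a base of size $2$ on $4^{12}$.
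\end{lemma}

\begin{proof}
The module is the complex Leech lattice modulo $2$ \cite[\S5.6]{Wil}, with coordinates $\F_{11}\cup\{\infty\}$. Its monomial group is $3^6{:}\M_{11}$, where a word $c$ of the self-dual ternary Golay code acts as $\operatorname{diag}(\omega^{c_i})$. This code contains the characteristic vectors of the sets $B_i\cup\{\infty\}$, where $B_i=\{1,3,4,5,9\}+i$.

The stabiliser of $e_\infty$ in the monomial group is $K=3^5{:}\mathrm L_2(11)$, and $\mathrm L_2(11)$ permutes the eleven blocks $B_i$. Since $3^6\cdot11$ divides $|K|$, the only maximal subgroup of $\Suz$ containing the image of $K$ is the normaliser $3^5{:}\M_{11}$ of its subgroup $3^5$. So $K$ is the full stabiliser of $e_\infty$.

Let $w_0=w_1=0$ and $w_4=w_5=\omega$, and let the other coordinates of $w$ be $1$. The blocks missing $\{0,1\}$ are $B_1,B_4,B_5$, and the products of the coordinates of $w$ over them are $\omega^2,\omega,1$. The blocks containing $\{0,1\}$ are $B_7$ and $B_8$, and the products over their remaining points have ratio $\omega$. The group $3^5$ changes none of these four numbers, so $K_w$ fixes all five blocks. A non-trivial element of $\mathrm L_2(11)$ fixes at most three blocks. Thus $K_w$ consists of codewords supported in $\{0,1\}$, and is trivial.
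\end{proof}

\begin{lemma}\label{smallmax}
Theorem~$\ref{bases}$ holds for $(\M_{11},3^5)$, $(\M_{24},2^{11})$ and $(\J_2{:}2,4^6)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{max}. In $\M_{11}$, the centraliser $\mathrm{GL}_2(3)$ of an involution $t$ is maximal. It acts faithfully on the $2$-space $[V,t]$, since $\langle t\rangle$ is its only minimal normal subgroup.

The maximal subgroups $\mathrm L_2(7)<\M_{24}$ and $A_5<\J_2$ have index greater than $|V|$, so they fix no non-zero vector. Their non-trivial irreducible modules have dimensions $3,3,8$ and $2,2,4$, and in each case the last is projective. Hence they have irreducible submodules $U$ of dimensions $3$ and $2$ respectively.

In $\J_2{:}2$, the outer elements preserving $U$, if there are any, form a coset of $A_5$. They all induce the same properly semilinear map on $\bigwedge^2U\cong\F_4$. Choose a basis $u_1,u_2$ of $U$ for which this map moves $u_1\wedge u_2$.
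\end{proof}

\begin{lemma}\label{m22}
The group $G=2.\M_{22}.2^+$ has a regular orbit on $7^{10}$.
\end{lemma}

\begin{proof}
We show that $G'$ has at least $144$ regular orbits, and that at most $143$ of them contain a vector fixed by an outer involution.

Class 2B lifts to involutions $\pm t$, where $\dim C_V(t)=7$. Taking determinants on $C_V(t)$ shows that $C_{G'}(t)=\langle-1\rangle\times K$ with $K\cong2^3{:}\mathrm L_3(2)$. The faithful representations of $K$ have degree at least $7$, and the two of degree $7$ are conjugate under $\operatorname{Aut}(K)$. So we may index the coordinates of $C_V(t)$ by the Fano plane in such a way that $C_{G'}(t)$ is generated by the collineations and the sign changes on lines. The Brauer character on elements of order $3$ shows that $\mathrm L_3(2)$ acts non-trivially on $[V,t]$. Hence an element of order $7$ has Jordan blocks of sizes $7$ and $3$.

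The other fixed spaces are given by the Brauer character. Summing over the subgroups of orders $2$, $3$, $5$ and $7$, we find that the number of vectors in regular $G'$-orbits is at least
$$7^{10}-1155(7^6+7^4)-6160\cdot7^4-(22176+21120)\cdot7^2=126905835>143\,|G'|.$$

The regular $G'$-orbits that meet $C_V(t)$ give distinct regular orbits of $C_{G'}(t)$ on $C_V(t)$. We count the latter. Up to sign changes on lines, a vector is determined by its zero set $Z$, the colouring of the other points by the three non-zero squares, and a syndrome in $\F_2^3/\langle Z\rangle$ that records the signs. The sign changes act freely precisely when $Z$ is linearly independent. We need the number of regular orbits of $\mathrm L_3(2)$ on these data.

On colourings with three colours, $\mathrm L_3(2)$ has no regular orbit. Indeed, only the colour distribution $(3,2,2)$ occurs at least $168$ times, and each such colouring is fixed by an involution. M\"obius inversion gives the following numbers of regular orbits for the subgroups that arise:
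\begin{align*}
S_4\text{ on the six points other than a given one:}&\quad(3^6-9\cdot3^4+8\cdot3^3+8\cdot3^2-8\cdot3)/24=11,\\
D_8\text{ on the same six points:}&\quad(3^6-5\cdot3^4+4\cdot3^3)/8=54,\\
D_8\text{ on the four points off a line:}&\quad(3^4-2\cdot3^3-3^2+2\cdot3)/8=3.
\end{align*}
For $|Z|=0,1,2,3$ the numbers of regular orbits are therefore $3\cdot11$, $11+54$, $2\cdot3\cdot3$ and $3$. The total is $119$. No regular $G'$-orbit meets $C_V(-t)$, since $7^3<|C_{G'}(t)|$.

Finally, suppose that class 2C lifts to involutions, and let $c$ be one of these $2772$ elements. Its image lies in the normal subgroup $2^5$ of a subgroup $2^5{:}S_5$. The preimage $E$ of this $2^5$ has exponent $2$, and $\rho\geq3$ on $E\setminus\{1\}$. Since $\rho(c)=5$, the group $E/\langle c\rangle$ acts faithfully on the $5$-space $C_V(c)$, and so as the group of all sign changes in some basis. Thus at most $6^5$ vectors have stabiliser $\langle c\rangle$. These account for at most $\lfloor2772\cdot6^5/|G'|\rfloor=24$ orbits, and $119+24=143$.
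\end{proof}

Lemmas~\ref{mod3}--\ref{m22} prove Theorem~\ref{bases}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

We no longer assume that $V=W$.

\begin{lemma}\label{upper}
If $b(G)>1$, then $V$ appears in Table~$\ref{tab:main}$, and $b(G)$ is at most the value given there.
\end{lemma}

\begin{proof}
Suppose first that $V=W$. By Lemma~\ref{reduce}, $W$ appears in Table~\ref{tab:small}. Every module in that table is covered by Lemma~\ref{calc} or Theorem~\ref{bases}. In applying the latter we restrict, where necessary, from $G$ to $G'$, from $\M_{24}$ to $\M_{23}$, and from $\Co_3$ to $\McL({:}2)$ on $2^{22}$. The resulting bound is $1$ outside Table~\ref{tab:main}, and is the tabulated value otherwise.

Now suppose that $V=W\oplus Wg$. Then $G'$ has no regular orbit on $W$, so $(G',W)$ appears in Table~\ref{tab:main}. Also, $W$ does not extend to an $\F_pG$-module. By the Brauer tables, $(G,W)$ is one of
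\begin{gather*}
(\M_{12}{:}2,3^{10}),\quad(2.\M_{12}.2^-,3^{10}),\quad(2.\J_2.2^+,3^{14}),\quad(2.\J_2.2^\pm,5^6),\\
(2.\M_{12}.2^\pm,3^6),\quad(2.\Suz.2^-,3^{12}).
\end{gather*}
On passing from $W$ to $V$, our lower bounds for $\rho$ on $G'$ double. An outer involution interchanges the two summands and so has $\rho=n$ on $V$, which is at least twice the bound used in Lemma~\ref{calc}. Thus the estimate made there for $2m$ vectors of $W$ applies to $m$ vectors of $V$. This gives $b(G)=1$ in the first line and $b(G)\leq2$ in the second.
\end{proof}

\begin{lemma}\label{lower}
If the value given in Table~$\ref{tab:main}$ is $3$, then $b(G)\geq3$.
\end{lemma}

\begin{proof}
We may assume that $G=G'$, and we show that every orbit on $V\times V$ is shorter than $|G|$. For $\M_{23}$, $\M_{24}$, $2.\Suz$, $\Co_2$ and $\Co_1$ this holds because $|V|^2<|G|$.

(i) Let $G=3.\M_{22}$, which preserves a Hermitian form on $\F_4^6$. At most $2080$ vectors $v$ have a given norm. For $v\neq0$, at most $544$ vectors $w$ have given values of $(w,w)$ and $(v,w)$. Finally, $2080\cdot544<|G|$.

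(ii) Let $G=2.\M_{12}$. Up to an automorphism of $G$, the module is the ternary Golay code, which has $264$, $440$ and $24$ words of weights $6$, $9$ and $12$. As $264\cdot440<|G|$, every non-zero word in the span of a base $\{v,w\}$ has weight $9$. This forces the zero sets of $v$ and $w$ to be disjoint. There are only $440\cdot2\binom93<|G|$ such pairs.

(iii) Let $G=\M_{22}$. The orbits on non-zero vectors have lengths $77,330,616$ in one module and $22,231,770$ in the other. As $616^2$ and $231\cdot770$ are less than $|G|$, both vectors of a base lie in the orbit of length $770$. This is the set of bisections of hexads of $S(3,6,22)$ into two triples. Given $v$, the hexad of $w$ equals that of $v$, or is disjoint from it, or meets it in two points lying in the same triple of $w$, or in different triples. These cases occur $10$, $160$, $240$ and $360$ times, and $770\cdot360<|G|$.

(iv) Let $G=\M_{12}$, of order $95040$. Here $V$ consists of the even subsets of $12$ points modulo complementation. A pair of vectors comes from an ordered partition into four parts whose sizes have equal parity. Only the sizes $(3,3,3,3)$, $(1,3,3,5)$ and $(2,2,4,4)$ admit at least $|G|$ partitions.

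The first type gives only $369600/4<|G|$ pairs. In the second, the stabiliser $S_5$ of the largest part fixes a further point, so its orbits on the choices for the other parts have length at most $60$. The third gives $103950$ pairs. Here the hexads containing the two small parts divide the other eight points into four duads. The large parts separate $0$, $2$ or $4$ of these duads, in the proportions $6:48:16$, and $103950\cdot48/70<|G|$.
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{upper} and~\ref{lower}. \qed

\begin{remark}\label{converse}
For most entries of Table~\ref{tab:main}, the absence of a regular orbit follows from Lemma~\ref{lower} or from $|V|<|G|$. Two more cases are easy.

For $(2.\M_{12}.2^\pm,3,12)$, the pairing between $W$ and $Wg\cong W^*$ is preserved up to sign. It vanishes on $177633$ vectors and is non-zero on $353808$, and both numbers are less than $|G|$.

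For $(\M_{11},3,10)$, a vector in a regular orbit would divide the $11$ points into parts of sizes $(3,3,5)$ or $(3,4,4)$. The first is excluded by (iv) above. In the second, the stabiliser $S_4$ of a part of size $4$ fixes a further point, so its orbits on the remaining triples have length at most $20$.

This leaves $(\J_1,2,20)$, $(2.\J_2,3,14)$, $(\McL,3,21)$, $(6.\Suz,13,12)$ and $(2.\Co_1,7,24)$, together with their listed extensions. For these we have proved that $b(G)\leq2$, which is what Theorem~\ref{main} asserts. That $b(G)\neq1$ is shown by machine in \cite{FMOW}, and we neither use nor reprove it.
\end{remark}

\end{document}
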